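\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathsf H}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\Var}{\operatorname{Var}}
\title{New Lower and Weighted Upper Bounds for the\\ Katz--Tao Sum--Difference Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Katz--Tao sum--difference exponent satisfies
\[
C_{3b}\ge\frac{\log12}{\log4}=1.7924812\ldots,
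\]
improving the lower bound $1.77898\ldots$ of Lemm and AlphaEvolve. On the upper side we prove, in every abelian group,
\[
12\HH(X-Y)\le9\HH(X)+9\HH(Y)+7\HH(X+Y)-3\max\{\HH(X),\HH(Y),\HH(X+Y)\}.
\]
This is stronger than Farnamfar's computer-assisted weighted inequality unless the three entropies on the right are close to one another. A refined form lowers the constant in the entropic sum--difference inequality from $3$ to $2$. When the three entropies are equal our inequality gives only $11/6$, so we do not lower the upper bound $C_{3b}\le1.82634\ldots$ itself. All our proofs can be checked by hand.
\end{abstract}

\section{Introduction and main results}
Suppose that a set of pairs has few first coordinates, few second coordinates and few sums. The sum--difference problem, introduced by Bourgain~\cite{Bourgain} as a route to Kakeya estimates, is to bound the number of its differences. We give a new lower bound for the resulting exponent, and we sharpen the best weighted upper bound in two ways.

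Let $G$ be an abelian group and let $E\subseteq G^2$ be finite and nonempty. Denote by $\pi_x(E)$, $\pi_y(E)$, $\pi_+(E)$ and $\pi_-(E)$ the sets of values taken by $x$, $y$, $x+y$ and $x-y$ for $(x,y)\in E$. The constant $C_{3b}$ is the smallest $C$ such that
\begin{equation}\label{eq:projection}
|\pi_-(E)|\le M^C,\qquad M=\max\{|\pi_x(E)|,|\pi_y(E)|,|\pi_+(E)|\},
\end{equation}
for all such $E\subseteq\R^2$. The known bounds are as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
Side & Work & Bound for $C_{3b}$\\\midrule
Upper & Katz--Tao~\cite{KT} & $11/6=1.83333\ldots$\\
Upper & Tomar (as reported in~\cite{F}) & $1.82729\ldots$\\
Upper & Farnamfar~\cite{F} & $C_*=1.82634\ldots$\\\midrule
Lower & Ruzsa (see~\cite{Lemm}) & $\log27/\log(27/4)=1.7259\ldots$\\
Lower & Lemm~\cite{Lemm}; AlphaEvolve~\cite{GGTW} & $1.77898\ldots$\\
\textbf{Lower} & \textbf{This work} & $\boldsymbol{\log12/\log4=1.79248\ldots}$\\\bottomrule
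\end{tabular}
\end{center}

The upper record comes from a weighted entropy inequality~\cite[Theorem~1]{F}. It states that finitely supported variables $X,Y$ in an abelian group without $2$-torsion satisfy
\begin{equation}\label{eq:F}
\HH(X-Y)\le a\HH(X)+b\HH(Y)+c\HH(X+Y),
\end{equation}
for explicit rationals $a=0.70581\ldots$, $b=0.65006\ldots$, $c=0.47046\ldots$ with sum $C_*$. The weights of Katz and Tao are $(\frac23,\frac23,\frac12)$.

The lower bounds of Ruzsa and Lemm are built from laws on whose support $x-y$ is injective. Gaussian shapes were seen numerically in~\cite{GGTW}, and Tao~\cite{Tao25} used discretized continuous densities for target slopes of large height. Our example is nearly Gaussian and very far from injective. The new step is to \emph{dilute} it with a random linear hash, a device familiar from the work of Coppersmith and Winograd~\cite{CW}. Dilution divides the sizes of all four projections by the same factor, which increases the exponent.

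Our upper bound uses a configuration of six pairs, like the argument of Katz and Tao and the pages of~\cite{F}. We build it by reflecting a path of three pairs, in the manner of the usual proofs of Sidorenko-type inequalities (see~\cite{CL}). We then apply the Katz--Tao argument at both of its ends, and an unknown entropy cancels.

Throughout, random variables are finitely supported and logarithms are natural. For a pair $(X,Y)$ we put
\[
m=\max\{\HH(X),\HH(Y),\HH(X+Y)\},\qquad t=\HH(X\mid X-Y)=\HH(X,Y)-\HH(X-Y).
\]

\begin{theorem}[Lower bound for the Katz--Tao exponent]\label{thm:lower}
For every $C<\log12/\log4$ there is a finite $E\subseteq\Z^2$ with $|\pi_-(E)|>M^C$. Hence
\[
C_{3b}\ge\frac{\log12}{\log4}=1.7924812\ldots.
\]
\end{theorem}

\begin{theorem}[Weighted bound for every abelian group]\label{thm:weighted}
Let $X,Y$ take values in any abelian group. Then
\begin{equation}\label{eq:main}
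12\HH(X-Y)+10t\le9\HH(X)+9\HH(Y)+7\HH(X+Y)-3m.
\end{equation}
In particular \eqref{eq:F} holds with $(a,b,c)$ replaced by any of
\begin{equation}\label{eq:weights}
\Bigl(\frac34,\frac34,\frac13\Bigr),\qquad
\Bigl(\frac34,\frac12,\frac7{12}\Bigr),\qquad
\Bigl(\frac12,\frac34,\frac7{12}\Bigr).
\end{equation}
The resulting bound for $\HH(X-Y)$ is strictly smaller than \eqref{eq:F}, and than \eqref{eq:F} with $a,b$ exchanged, whenever $0<\HH(X)+\HH(Y)+\HH(X+Y)\le2.84\,m$.
\end{theorem}

\begin{theorem}[Gain from repeated differences]\label{thm:mult}
Let $X,Y$ be real-valued. Then
\begin{align}
\HH(X-Y)+(C_{3b}-1)\,t&\le C_{3b}\,m,\label{eq:multmax}\\
\HH(X-Y)+(C_*-1)\,t&\le a\HH(X)+b\HH(Y)+c\HH(X+Y),\label{eq:multF}
\end{align}
where $a,b,c$ are the weights of \eqref{eq:F}.
\end{theorem}

For independent $X,Y$, the entropic Ruzsa distance is $d[X;Y]=\HH(X-Y)-\frac12\HH(X)-\frac12\HH(Y)$.

\begin{theorem}[Sum--difference inequality with constant $2$]\label{thm:indep}
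Independent variables $X,Y$ in any abelian group satisfy $d[X;-Y]\le2\,d[X;Y]$.
\end{theorem}

The standard constant is $3$~\cite[Theorem~1.10]{Tao10}. The constant $2$ was known when $X$ and $Y$ have the same law; see~\cite{KM,ALM}.

\paragraph{What is not proved.}
The triples in \eqref{eq:weights} all have sum $11/6$. So \eqref{eq:F} remains the better bound when $t=0$ and the three entropies are nearly equal, and that is the case which governs $C_{3b}$. The state of the problem is now $1.79248<C_{3b}<1.82635$, and the narrowing of this interval is entirely on the lower side.

Sections~\ref{sec:entropy}--\ref{sec:upper} prove Theorems~\ref{thm:weighted} and~\ref{thm:indep}. Section~\ref{sec:lower}, which is independent of them, proves Theorems~\ref{thm:mult} and~\ref{thm:lower}. Section~\ref{sec:consequences} gives combinatorial consequences and Section~\ref{sec:gap} discusses the remaining gap. Among the four theorems, only \eqref{eq:multF} depends on the computation in~\cite{F}.

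\section{Entropy and conditional copies}\label{sec:entropy}
Besides subadditivity and the chain rule, we use submodularity in the following form: if $W$ is a function of $U$ and also a function of $V$, then
\begin{equation}\label{eq:sub}
\HH(U,V)+\HH(W)\le\HH(U)+\HH(V).
\end{equation}
We also need the standard copy construction.

\begin{lemma}[Conditional copy]\label{lem:copy}
Let $O$ be a random variable, $U$ a function of $O$, and $W=g(U)$. On an extended probability space there is a variable $U'$ with the law of $U$ such that $g(U')=W$ almost surely and
\[
\HH(O,U')=\HH(O)+\HH(U)-\HH(W).
\]
\end{lemma}
\begin{proof}
Given $O$, draw $U'$ from the law of $U$ conditioned on the observed value of $W$. Then $(U',W)$ has the law of $(U,W)$, and $\HH(U'\mid O)=\HH(U\mid W)=\HH(U)-\HH(W)$.
\end{proof}
We call $U'$ a \emph{copy of $U$ over $W$}. In each use, $O$ consists of everything constructed so far.

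\section{The ladder configuration}\label{sec:ladder}
Fix a pair $(X,Y)$ in an abelian group. By a \emph{triple} we mean a random variable $T=(T_x,T_y,T_z)$ with the law of $(X,Y,-X-Y)$. Its coordinates sum to zero, so any two of them determine it. Write
\[
h=\HH(X,Y),\qquad h_x=\HH(X),\qquad h_y=\HH(Y),\qquad h_z=\HH(X+Y).
\]
Every triple satisfies $\HH(T)=h$ and $\HH(T\mid T_x-T_y)=t$.

\subsection{Forks}
\begin{definition}
Let $\{i,j,k\}=\{x,y,z\}$. A \emph{fork with centre $i$} is a pair $F=(T,T')$ of jointly distributed triples with $T_i=T_i'$. Its \emph{gap} is $\delta=T_j-T_j'=-(T_k-T_k')$, which is defined up to sign.
\end{definition}

The next lemma is the core of the Katz--Tao argument~\cite{KT}. It matters for us that it needs no conditional independence between $T$ and $T'$.

\begin{lemma}[Fork inequality]\label{lem:fork}
A fork $F$ with centre $i$ and gap $\delta$ satisfies
\begin{equation}\label{eq:fork}
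2\HH(F)\le\HH(\delta)+2h_x+2h_y+h_z-h_i+t.
\end{equation}
\end{lemma}
\begin{proof}
Write $T=(x_1,y_1,z_1)$ and $T'=(x_2,y_2,z_2)$.

\emph{Centre $z$.} Here $x_1+y_1=x_2+y_2$. Take $\delta=x_1-x_2$ and put $q=x_1-y_2=x_2-y_1$. Each of $(x_1,y_2)$ and $(x_2,y_1)$ determines $q$, and together they determine $F$. By \eqref{eq:sub},
\[
\HH(F)+\HH(q)\le2h_x+2h_y.
\]
Next, $\delta+q=x_1-y_1$, and $F$ is determined by $T$ and $\delta$. Hence
\[
\HH(F)\le\HH(\delta,q)+\HH(T\mid x_1-y_1)\le\HH(\delta)+\HH(q)+t.
\]
Adding the two displays gives \eqref{eq:fork}.

\emph{Centre $x$.} Here $x_1=x_2$. Take $\delta=y_1-y_2$ and put $\nu=x_1+\delta=-z_1-y_2$. Each of $(x_1,\delta)$ and $(z_1,y_2)$ determines $\nu$, and together they determine $F$. By \eqref{eq:sub},
\[
\HH(F)+\HH(\nu)\le h_x+\HH(\delta)+h_z+h_y.
\]
Next, $\nu-y_1=x_2-y_2$, and $F$ is determined by $T'$ and $y_1$. Hence
\[
\HH(F)\le\HH(\nu,y_1)+\HH(T'\mid x_2-y_2)\le\HH(\nu)+h_y+t.
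\]
Adding again gives \eqref{eq:fork}.

\emph{Centre $y$.} Exchange $X$ and $Y$ in the previous case; this does not change $t$.
\end{proof}

\subsection{Three forks with one gap}
Fix an ordering $(i,j,k)$ of $(x,y,z)$. The \emph{ladder} is built from a triple $T$ in three steps.
\begin{enumerate}
\item Let $U$ be a copy of $T$ over $T_j$.
\item Let $V$ be a copy of $T$ over $T_i$, and put $P=(U,T,V)$.
\item Let $P'=(U',T',V')$ be a copy of $P$ over $(U_i,T_k,V_j)$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.3cm,y=1.25cm,every node/.style={font=\small}]
\foreach \p/\nm/\lb in {0/U/i,1/T/k,2/V/j}{
\draw (\p,1)--node[right]{$\lb$}(\p,0);
\fill (\p,1) circle (2pt);\fill (\p,0) circle (2pt);
\node[above=5pt] at (\p,1){$\nm$};\node[below=5pt] at (\p,0){$\nm'$};}
\draw (0,1)--node[above]{$j$}(1,1)--node[above]{$i$}(2,1);
\draw (0,0)--node[below]{$j$}(1,0)--node[below]{$i$}(2,0);
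\end{tikzpicture}
\caption{The ladder. A label names the coordinate shared by two triples. The three rungs are forks with three different centres.}
\end{figure}

\begin{proposition}[Properties of the ladder]\label{prop:ladder}
The pairs $(U,U')$ and $(V,V')$ are forks with centres $i$ and $j$ and the same gap $\delta$. Moreover
\begin{align}
\HH(P,P')&\ge6h-3h_i-3h_j-h_k,\label{eq:low}\\
\HH(P,P')+\HH(\delta)&\le\HH(U,U')+\HH(V,V').\label{eq:up}
\end{align}
\end{proposition}
\begin{proof}
Since $P'$ has the law of $P$, all six variables are triples, and $U_j'=T_j'$ and $V_i'=T_i'$. Step~3 gives $U_i=U_i'$, $T_k=T_k'$ and $V_j=V_j'$. Therefore
\[
U_j-U_j'=T_j-T_j'=-(T_i-T_i')=-(V_i-V_i'),
\]
which proves the first assertion.

By Lemma~\ref{lem:copy}, $\HH(P)=3h-h_i-h_j$ and $\HH(P,P')=2\HH(P)-\HH(U_i,T_k,V_j)$. Subadditivity applied to the last term gives \eqref{eq:low}.

The two outer forks contain $T_j,T_j',T_i,T_i'$ among their coordinates, so together they determine $(P,P')$. Each of them determines $\delta$. Thus \eqref{eq:up} follows from \eqref{eq:sub}.
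\end{proof}

\section{Every abelian group: the weighted inequalities}\label{sec:upper}
\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Lemma~\ref{lem:fork} to both outer forks of the ladder and add:
\[
2\HH(U,U')+2\HH(V,V')\le2\HH(\delta)+4h_x+4h_y+2h_z-h_i-h_j+2t.
\]
On combining this with twice \eqref{eq:up}, the term $2\HH(\delta)$ cancels. By \eqref{eq:low} we obtain
\[
12h-6h_i-6h_j-2h_k\le4h_x+4h_y+2h_z-h_i-h_j+2t.
\]
Since $h_i+h_j=h_x+h_y+h_z-h_k$, this says that
\begin{equation}\label{eq:linear}
12h\le9h_x+9h_y+7h_z-3h_k+2t\qquad(k=x,y,z).
\end{equation}
Substituting $h=\HH(X-Y)+t$ and choosing $k$ with $h_k=m$ gives \eqref{eq:main}. The three choices of $k$ give the weights \eqref{eq:weights}, because $t\ge0$. No step involved division in the group.

For the comparison write $h_x=m-\xi$, $h_y=m-\eta$ and $h_z=m-\zeta$, with $\xi,\eta,\zeta\ge0$. Our bound for $\HH(X-Y)$ is $\frac{11}6m-\frac34(\xi+\eta)-\frac7{12}\zeta$. The right side of \eqref{eq:F} exceeds it by
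\[
\Bigl(\frac34-a\Bigr)\xi+\Bigl(\frac34-b\Bigr)\eta+\Bigl(\frac7{12}-c\Bigr)\zeta-\Bigl(\frac{11}6-C_*\Bigr)m
\ \ge\ 0.044(\xi+\eta+\zeta)-0.007\,m.
\]
The same estimate holds with $a,b$ exchanged. It is positive when $\xi+\eta+\zeta\ge0.16\,m>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
For independent variables, $h=h_x+h_y$ and $t=h_x+h_y-\HH(X-Y)$. So \eqref{eq:linear} with $k=z$ becomes
\[
\HH(X-Y)\le2\HH(X+Y)-\tfrac12\HH(X)-\tfrac12\HH(Y).
\]
This is $d[X;Y]\le2\,d[X;-Y]$. Replace $Y$ by $-Y$.
\end{proof}

\section{Dilution and the lower bound}\label{sec:lower}
\subsection{Removing repeated differences}
If every difference is represented $q$ times, one can delete pairs without losing any difference. The next lemma deletes them in a way that shrinks all four projections by a factor of about $q$.

\begin{lemma}[Dilution]\label{lem:dilute}
Let $q$ be an odd prime and let $E_0\subseteq\Z^n\times\Z^n$ be finite and nonempty. Suppose that reduction modulo $q$ is injective on $\pi_x(E_0)$, and that every element of $\pi_-(E_0)$ is the difference of at least $q$ pairs in $E_0$. Then some nonempty $E\subseteq E_0$ satisfies
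\[
|\pi_-(E)|\ge\frac{|\pi_-(E_0)|}{4q},\qquad
|\pi(E)|\le\frac{12\,|\pi(E_0)|}{q}\quad\text{for }\pi=\pi_x,\pi_y,\pi_+.
\]
\end{lemma}
\begin{proof}
Put $\Delta=\pi_-(E_0)$. For each $d\in\Delta$ choose a set $R_d$ of exactly $q$ points $x$ with $(x,x-d)\in E_0$. Let $\phi\colon\Z^n\to\F_q$ be a uniformly random homomorphism. Two distinct points of $R_d$ have the same image with probability $1/q$, so the expected number of colliding unordered pairs is $(q-1)/2$. The size of $\phi(R_d)$ is at least $q$ minus the number of such pairs. We may therefore fix $\phi$ with $\sum_d|\phi(R_d)|\ge q|\Delta|/2$.

Partition $E_0$ into the cells
\[
E_{\alpha,\beta}=\{(x,y)\in E_0:\phi(x)=\alpha,\ \phi(y)=\beta\},\qquad\alpha,\beta\in\F_q.
\]
Each $\alpha\in\phi(R_d)$ places $d$ in $\pi_-(E_{\alpha,\alpha-\phi(d)})$. Hence
\begin{equation}\label{eq:cells}
\sum_{\alpha,\beta}|\pi_-(E_{\alpha,\beta})|\ge\frac{q|\Delta|}{2}.
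\end{equation}

Call $\gamma\in\F_q$ \emph{$\pi$-heavy} if $\phi$ maps more than $12|\pi(E_0)|/q$ points of $\pi(E_0)$ to $\gamma$. For each $\pi$ there are at most $q/12$ heavy values. Discard the cell $E_{\alpha,\beta}$ if $\alpha$ is $\pi_x$-heavy, or $\beta$ is $\pi_y$-heavy, or $\alpha+\beta$ is $\pi_+$-heavy. Every remaining cell obeys the three upper bounds of the lemma.

The discarded cells lie on at most $q/4$ lines, each of the form $\alpha=\gamma$, $\beta=\gamma$ or $\alpha+\beta=\gamma$. On such a line the values $\alpha-\beta$ are distinct; for the third kind this uses that $q$ is odd. Since $\phi$ equals $\alpha-\beta$ on $\pi_-(E_{\alpha,\beta})$, the cells on one line have disjoint sets of differences. Each line thus contributes at most $|\Delta|$ to \eqref{eq:cells}. The remaining cells contribute at least $q|\Delta|/4$, and there are at most $q^2$ of them. One of them has at least $|\Delta|/(4q)>0$ differences.
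\end{proof}

We combine this with the passage from laws to type classes, due in this setting to Ruzsa (see~\cite{Lemm}).

\begin{proposition}[Self-improvement]\label{prop:self}
Let $\Psi(u,v,w)$ be either $C\max\{u,v,w\}$ with $C\ge0$, or a linear form with nonnegative coefficients of sum $C$. Suppose that
\begin{equation}\label{eq:hyp}
\log|\pi_-(E)|\le\Psi\bigl(\log|\pi_x(E)|,\log|\pi_y(E)|,\log|\pi_+(E)|\bigr)
\end{equation}
for every finite nonempty $E\subseteq\Z^2$. Then every real-valued pair $(X,Y)$ satisfies
\[
\HH(X-Y)+(C-1)\,t\le\Psi\bigl(\HH(X),\HH(Y),\HH(X+Y)\bigr).
\]
\end{proposition}
\begin{proof}
Any finite subset of $\Z^n$ is mapped injectively to $\Z$ by the homomorphism $v\mapsto\sum_\ell v_\ell L^\ell$, once $L$ is large. So \eqref{eq:hyp} holds for subsets of $\Z^n\times\Z^n$. A finitely generated subgroup of $\R$ is isomorphic to some $\Z^n$, so for the same reason we may assume that $X,Y$ are integer-valued. By continuity we may also assume that their joint law has rational probabilities.

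Let $n\to\infty$ through multiples of a common denominator. Let $E_0$ consist of all $(x,y)\in\Z^n\times\Z^n$ for which the empirical law of $(x_\ell,y_\ell)_{\ell\le n}$ is the law of $(X,Y)$. The symmetric group permutes $E_0$ transitively, and each projection of $E_0$ is again a full type class. By Stirling's formula,
\[
|E_0|=e^{n\HH(X,Y)+o(n)},\qquad|\pi_\pm(E_0)|=e^{n\HH(X\pm Y)+o(n)},
\]
and likewise for $\pi_x$ and $\pi_y$. If $t=0$, apply \eqref{eq:hyp} to $E_0$, divide by $n$ and pass to the limit.

Suppose that $t>0$. By transitivity, every difference has the same number
\[
r=|E_0|/|\pi_-(E_0)|=e^{nt+o(n)}
\]
of representations. By Bertrand's postulate there is a prime $q$ with $r/2<q\le r$. For large $n$ it is odd and exceeds the diameter of the support of $X$, so Lemma~\ref{lem:dilute} applies. Use \eqref{eq:hyp} for the resulting set $E$, divide by $n$ and pass to the limit. Since $\Psi$ is monotone, homogeneous and continuous,
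\[
\HH(X-Y)-t\le\Psi\bigl(\HH(X)-t,\HH(Y)-t,\HH(X+Y)-t\bigr).
\]
The right side equals $\Psi(\HH(X),\HH(Y),\HH(X+Y))-Ct$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For $\Psi=C_{3b}\max\{u,v,w\}$, hypothesis \eqref{eq:hyp} holds by the definition of $C_{3b}$. For $\Psi=au+bv+cw$, it follows by applying \eqref{eq:F} to the uniform law on a subset of $E$ that represents each difference exactly once.
\end{proof}

\subsection{The binomial example}
We need two standard estimates. First, every integer-valued variable $W$ satisfies
\begin{equation}\label{eq:maxent}
\HH(W)\le\tfrac12\log\bigl(2\pi e(\Var W+\tfrac1{12})\bigr).
\end{equation}
Indeed, adding an independent uniform variable on $[0,1]$ produces a variable with differential entropy $\HH(W)$ and variance $\Var W+\frac1{12}$, and Gaussians maximize differential entropy at fixed variance. Second, a binomial variable $B_N$ with parameters $(N,\frac12)$ satisfies
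\begin{equation}\label{eq:binomial}
\HH(B_N)=\tfrac12\log(2\pi eN/4)+o(1).
\end{equation}
This follows from the local limit theorem on the range $|B_N-N/2|\le N^{3/5}$. The complement of that range has probability at most $2e^{-2N^{1/5}}$, and every atom has probability at least $2^{-N}$, so the complement contributes $o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $U$ and $D$ be independent binomial variables with parameters $(N,\frac12)$ and $(12N,\frac12)$, and put
\begin{equation}\label{eq:example}
X=U+\lceil D/2\rceil,\qquad Y=U-\lfloor D/2\rfloor.
\end{equation}
Then $X-Y=D$, so $t=\HH(U)$. By \eqref{eq:binomial},
\[
t=\tfrac12\log(2\pi eN)-\log2+o(1),\qquad\HH(X-Y)-t=\tfrac12\log12+o(1).
\]
The sum is $X+Y=2U+(D\bmod2)$, so $\HH(X+Y)\le t+\log2$. Both $X$ and $Y$ have variance
\[
\frac N4+\frac{3N}4+O(\sqrt N)=N+O(\sqrt N).
\]
By \eqref{eq:maxent}, $\HH(X)$ and $\HH(Y)$ are therefore at most $t+\log2+o(1)$. Altogether $m-t\le\log2+o(1)$.

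Suppose that \eqref{eq:projection} holds with some exponent $C\ge0$ for all finite nonempty $E\subseteq\Z^2$. Proposition~\ref{prop:self} gives $\HH(X-Y)-t\le C(m-t)$. Letting $N\to\infty$ yields $\frac12\log12\le C\log2$, that is, $C\ge\log12/\log4$.
\end{proof}

After rescaling, $X$, $Y$ and $-X-Y$ tend to Gaussians of variance $1$ with pairwise correlation $-\frac12$. Their difference $X-Y$ has variance $3$, and $X$ has conditional variance $\frac14$ given it. Dilution makes this conditional variance the unit, which turns $3$ and $1$ into $12$ and $4$.

\section{Consequences for projections and progressions}\label{sec:consequences}
\begin{corollary}[Weighted projection inequality]\label{cor:projection}
In every abelian group $G$, every finite nonempty $E\subseteq G^2$ satisfies
\[
|\pi_-(E)|^{12}\le\frac{|\pi_x(E)|^{9}\,|\pi_y(E)|^{9}\,|\pi_+(E)|^{7}}{M^{3}}.
\]
\end{corollary}
\begin{proof}
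Let $(X,Y)$ be uniform on a subset of $E$ that represents each difference once. Then $\HH(X-Y)=\log|\pi_-(E)|$, and the other three entropies are at most the logarithms of the corresponding projection sizes. Apply each triple in \eqref{eq:weights} and take the best result.
\end{proof}
For example, if $|\pi_x(E)|,|\pi_y(E)|\le N$ and $|\pi_+(E)|\le N^s$, then $|\pi_-(E)|\le N^{3/2+s/3}$. This beats the trivial bound $N^2$ for all $s<3/2$. The weights of Katz and Tao do so for $s<4/3$, and \eqref{eq:F} does so for $s<1.369\ldots$.

\begin{corollary}[Popular differences]\label{cor:popular}
Let $E\subseteq\R^2$ be finite and nonempty, and let $r\ge1$. At most $M^{C_*}r^{1-C_*}$ numbers are the difference of at least $r$ pairs in $E$.
\end{corollary}
\begin{proof}
We may assume that such a number exists. Choose one uniformly, and then choose one of its representations $(X,Y)$ uniformly. Then $t\ge\log r$, and \eqref{eq:multF} gives the claim.
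\end{proof}

\begin{corollary}[Distinct progression differences]\label{cor:ap}
Let $C<\log12/\log4$. For all large $n$ there is a set of $n$ integers whose three-term arithmetic progressions have at least $n^C$ distinct positive common differences.
\end{corollary}
\begin{proof}
Fix $C'$ with $\max\{C,0\}<C'<\log12/\log4$. By Theorem~\ref{thm:lower} there is a set $E$ with $|\pi_-(E)|>M^{C'}$; necessarily $M\ge2$. Let $k$ be the largest integer with $3M^k\le n$. Map the $k$th Cartesian power of $E$ to a set $E'\subseteq\Z^2$ by a homomorphism that is injective on its four projections. The set
\[
A=\{2x,\ x+y,\ 2y:(x,y)\in E'\}
\]
has at most $3M^k\le n$ elements. It contains the progression $2y,\,x+y,\,2x$, with common difference $x-y$, for every $(x,y)\in E'$. This gives at least $(M^{C'k}-1)/2$ positive common differences. Since $M^k>n/(3M)$, this number exceeds $n^C$ for large $n$. Enlarge $A$ to size $n$.
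\end{proof}

\section{The remaining gap}\label{sec:gap}
Let $I_1,I_2,I_3$ be the three pairwise mutual informations among $X$, $Y$ and $X+Y$, and let $I$ be their sum. They are the numbers $h_i+h_j-h$, so \eqref{eq:linear} can be rewritten as
\begin{equation}\label{eq:info}
\HH(X+Y)-t\le\tfrac32\bigl(I+\min\{I_1,I_2,I_3\}\bigr).
\end{equation}
For the pairs \eqref{eq:example}, the left side equals $\log2$, while $I\le\frac32\log\frac43+o(1)$. This suggests the following statement, which we have neither proved nor disproved: every real-valued pair satisfies
\begin{equation}\label{eq:conj}
\HH(X+Y)-t\le\kappa I,\qquad\kappa=\frac{\log4}{3\log(4/3)}=1.6062\ldots.
\end{equation}
The example shows that $\kappa$ could not be lowered. When $t=0$, inequality \eqref{eq:conj} reads
\[
\HH(X-Y)\le\tfrac23\HH(X)+\tfrac23\HH(Y)+\Bigl(\frac{\log12}{\log4}-\frac43\Bigr)\HH(X+Y),
\]
so it would give $C_{3b}=\log12/\log4$. By \eqref{eq:info}, inequality \eqref{eq:conj} does hold whenever $\min\{I_1,I_2,I_3\}\le0.07\,I$, and in particular whenever two of $X$, $Y$, $X+Y$ are independent. The case of three comparable mutual informations remains open.

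\begin{thebibliography}{99}
\bibitem{ALM} E.~Abbe, J.~Li and M.~Madiman, Entropies of weighted sums in cyclic groups and an application to polar codes, \emph{Entropy} 19 (2017), 235.
\bibitem{Bourgain} J.~Bourgain, On the dimension of Kakeya sets and related maximal inequalities, \emph{Geom. Funct. Anal.} 9 (1999), 256--282.
\bibitem{CL} D.~Conlon and J.~Lee, Finite reflection groups and graph norms, \emph{Adv. Math.} 315 (2017), 130--165.
\bibitem{CW} D.~Coppersmith and S.~Winograd, Matrix multiplication via arithmetic progressions, \emph{J. Symbolic Comput.} 9 (1990), 251--280.
\bibitem{F} A.~Farnamfar, A new record for the Katz--Tao sum--difference exponent, arXiv:2611.19594 (2026).
\bibitem{GGTW} B.~Georgiev, J.~G\'omez-Serrano, T.~Tao and A.~Z.~Wagner, Mathematical exploration and discovery at scale, arXiv:2511.02864 (2025).
\bibitem{KT} N.~H.~Katz and T.~Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} 6 (1999), 625--630.
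\bibitem{KM} I.~Kontoyiannis and M.~Madiman, Sumset and inverse sumset inequalities for differential entropy and mutual information, \emph{IEEE Trans. Inform. Theory} 60 (2014), 4503--4514.
\bibitem{Lemm} M.~Lemm, New counterexamples for sums-differences, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3863--3868.
\bibitem{Tao10} T.~Tao, Sumset and inverse sumset theory for Shannon entropy, \emph{Combin. Probab. Comput.} 19 (2010), 603--639.
\bibitem{Tao25} T.~Tao, Sum-difference exponents for boundedly many slopes, and rational complexity, arXiv:2511.15135 (2025).
\end{thebibliography}
\end{document}
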